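\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disk}{\operatorname{disk}}

\title{A Short Smoothed Analysis of the Art Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Art Gallery Problem asks for a smallest set of points that together
see all of a polygon $P\subset[0,L]^2$ with $n$ vertices. Optimal guards
may need irrational coordinates. Dobbins, Holmsen and Miltzow showed
that, after a random perturbation of magnitude $\delta$, logarithmically
many bits per guard suffice in expectation. They considered four models:
{\bf (a)}~Minkowski-Inflation, {\bf (b)}~Edge-Inflation,
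{\bf (c)}~Edge-Perturbation and {\bf (d)}~Vertex-Perturbation.

We give one short proof for all four models. A tiny inflation lets us
round the guards to a grid, and it barely changes the distribution of the
polygon. So $k$ grid guards suffice almost as often as $k$ arbitrary
guards do. The proof neither decomposes the probability space nor
evaluates an integral. It gives the bound $O(\log(nL/\delta))$ in every
model, which removes the dependence on the smallest angle in {\bf (d)}.
\end{abstract}

\section{Introduction}

\paragraph{Definition of the Art Gallery Problem}
Two points of a closed region $P\subset\R^2$ \emph{see} each other if the
segment between them lies in $P$. A set $G\subseteq P$ \emph{guards} $P$
if every point of $P$ sees a point of $G$. It is \emph{optimal} if no
smaller set guards $P$. Our input is a polygon with $n$ vertices, possibly
with holes.

\subsection{Brief history of the Art Gallery Problem}

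Every polygon can be triangulated, so its $n$ vertices guard it. Optimal
guards are much harder to write down. Abrahamsen, Adamaszek and Miltzow
constructed a polygon with integer vertices whose optimal guards need
irrational coordinates~\cite{AAM17}. They then proved that the decision
problem is $\exists\R$-complete~\cite{AAM22}. Hence optimal guards do not
always have short rational coordinates, and the problem has no short
certificates of any kind unless $\mathrm{NP}=\exists\R$.

On the positive side, Efrat and Har-Peled gave an approximation algorithm
for guards confined to a fine grid~\cite{EH06}. Bonnet and Miltzow showed,
under a general position assumption, that this confinement costs only a
constant factor~\cite{BM17}. The theorem discussed here says that
typically it costs nothing.

\subsection{Smoothed Analysis}

In the Smoothed Analysis of Spielman and Teng~\cite{ST04}, an adversary
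picks an instance, and we pay the expected cost of a small random
perturbation of it. Dobbins, Holmsen and Miltzow~\cite{DHM18} took the
cost to be the number of bits per guard in an optimal solution, and
bounded its expectation by a logarithm. Erickson, van der Hoog and
Miltzow~\cite{EHM20} extended the analysis of inflations to other problems
with resource augmentation. We know of no later proof for the models in
which edges or vertices move independently.

The proof in~\cite{DHM18} starts from the observation that guards can be
rounded to a grid once the polygon is inflated. For a random inflation, it
cuts $[0,\delta]$ at the points where the optimum drops, integrates over
each piece, and combines the pieces by concavity. For each of the other
two models, it decomposes the probability space into inflation curves and
evaluates a further integral to account for the short curves. For
Vertex-Perturbations this change of variables is justified there only by a
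bijection, although inflation does not preserve volume in vertex
coordinates. (For triangles of inradius $r$, inflation by $\eps$ has
Jacobian $(1+\eps/r)^3$.)

We keep the rounding observation, which is due to~\cite{DHM18} and is
proved again in Section~\ref{sec:prelim}. We replace the rest by comparing
the random polygon with a single inflated copy of itself. Comparing a
random input with a shifted copy of nearly the same distribution is a
known way to prove anti-concentration; see Chatterjee~\cite{Cha19}.

\subsection{Definitions}

Let $P\subset[0,L]^2$ with $L\ge1$. As in~\cite{EHM20}, we choose the unit
of length so that $0<\delta\le1$; the bound depends only on $n$ and
$L/\delta$. We write $\disk(r)$ for the closed disk of radius $r$ about
the origin and $\oplus$ for the Minkowski sum. Logarithms have base~$2$.

\paragraph{Models of Perturbation}
The four models of~\cite{DHM18} draw $x$ uniformly from a set
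$\Omega_\delta\subset\R^d$, where $d\le2n$, and produce a region $P_x$.
\begin{itemize}
\item[\bf (a)] \emph{Minkowski-Inflation.} Here $\Omega_\delta=[0,\delta]$
and $P_x=P\oplus\disk(x)$.
\item[\bf (b)] \emph{Edge-Inflation.} Here $\Omega_\delta=[0,\delta]$, and
the line of every edge moves outward by $x$.
\item[\bf (c)] \emph{Edge-Perturbation.} Here
$\Omega_\delta=[-\delta,\delta]^n$, and the line of the $i$-th edge moves
outward by the signed distance $x_i$.
\item[\bf (d)] \emph{Vertex-Perturbation.} Here
$\Omega_\delta=\disk(\delta)^n$, and the $i$-th vertex moves by the
vector $x_i$.
\end{itemize}
We give $\R^d$ the norm $\|x\|=\max_i|x_i|$, where in {\bf (d)} the
symbol $|x_i|$ is the Euclidean length of $x_i\in\R^2$.

\paragraph{Assumptions}
In {\bf (b)}--{\bf (d)} we keep the standing assumption of~\cite{DHM18}
that $P_x$ is a polygon for every $x\in\Omega_\delta$. That is, no edge
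shrinks to a point, and edges are disjoint except for the common endpoint
of consecutive ones. We do not need the further assumption made there that
angles change by at most a factor of two.

\paragraph{Precision}
The \emph{precision} $B(x)$ is the least integer $j\ge0$ such that the
grid $2^{-j}\Z^2$ contains an optimal guard set of $P_x$. It is $\infty$
if there is no such $j$.

\subsection{Results}

\begin{theorem}[Bit-complexity]\label{thm:main}
Let $P\subset[0,L]^2$ be a polygon with $n$ vertices, perturbed with
magnitude $\delta$ in any of the models {\bf (a)}--{\bf (d)}. Then both
the expected precision and the expected number of bits per guard needed to
describe an optimal solution are
\[ O\!\left(\log\frac{nL}{\delta}\right). \]
For the number of bits in model {\bf (b)}, we suppose that $P$ has integer
vertices or, more generally, that the coordinates of $P_\delta$ are
bounded by $(nL/\delta)^{O(1)}$.
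\end{theorem}

This gives the main theorem of~\cite{DHM18}. In {\bf (d)} the bound there
is $O(\log(nL/(\delta\beta)))$, where $\beta<1$ is one eighth of the
smallest interior or exterior angle of $P$.

The last sentence of Theorem~\ref{thm:main} serves only to bound the
digits \emph{before} the binary point. It is not written in the main
theorem of~\cite{DHM18}, but it is present in the proof: the lemma on
Edge-Inflation assumes integer vertices, and the bit count takes
coordinates to be at most $L$. Section~\ref{sec:discussion}, which is not
part of our proof, shows that the claim is false without such a condition.

\section{Preliminaries}\label{sec:prelim}

We first describe Edge-Inflation at a vertex. Let $v$ be a vertex of a
polygon $Q$, with interior angle $\alpha$, and let $a,a'$ be the outer
unit normals of its two edges. Put
\begin{equation}\label{eq:m}
w=\frac{a+a'}{2},\qquad m=\frac{w}{|w|^2},
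\qquad\text{so that}\qquad |w|=\frac1{|m|}=\sin\frac\alpha2 .
\end{equation}
Since $\langle a,m\rangle=\langle a',m\rangle=1$, Edge-Inflation by $s$
moves $v$ to $v+sm$.

\begin{lemma}[Rounding, after~\cite{DHM18}]\label{lem:round}
For $0\le s\le\eps$, let $Q_s$ be the Minkowski-Inflations of a compact
set $Q$, or the Edge-Inflations of a polygon $Q$. In the second case
assume that they are all polygons. If $k$ points guard $Q$, then at most
$k$ points of $\eps\Z^2$ guard $Q_\eps$.
\end{lemma}

\begin{proof}
Let $D=\disk(\eps)$, and replace each guard $g$ by a grid point
$g'\in g+D$. If $g$ sees $p$ in $Q$, then $gp\oplus D$ is a convex subset
of $Q\oplus D$, so $g'$ sees all of $p+D$. Thus the new guards guard
$Q\oplus D$. This settles Minkowski-Inflation.

An Edge-Inflation $Q_\eps$ is the union of $Q\oplus D$ and one kite $K_v$
for each convex vertex $v$, with corners $v$, $v+\eps a$, $v+\eps m$,
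$v+\eps a'$. We check this below. Let $g$ see $v$ in $Q$, and let
$y\in K_v$. Both $y$ and $g'$ lie in the wedge
\[ \{z:\ \langle a,z-v\rangle\le\eps,\ \langle a',z-v\rangle\le\eps\}, \]
whose boundary contains the two sides of $K_v$ opposite to $v$. So the
segment from $y$ to $g'$ can leave $K_v$ only through a side incident to
$v$. These sides lie in $v+D$, which $g'$ sees. Hence $g'$ sees $y$.

It remains to check the description of $Q_\eps$. Near a boundary point,
$Q_s$ is a half-plane, or a union or intersection of two, and these
half-planes advance at unit speed as $s$ grows. A point moving at speed at
most $1$ therefore cannot escape, that is,
$Q_s\oplus\disk(\eps-s)\subseteq Q_\eps$. So $Q_\eps$ contains
$Q\oplus D$. It also contains $K_v$, since every point of $K_v$ is within
$\eps-s$ of $v+sm\in Q_s$ for some $s$. Conversely, a point
$y\in Q_\eps\setminus Q$ lies, at some time $s$, on the shifted copy of an
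edge $e$, say with normal $a$. If $y-sa\in e$, then $y\in Q\oplus D$.
Otherwise $y$ lies between $v+sa$ and $v+sm$ for an endpoint $v$ at which
$e$ has grown. Such a vertex is convex, and $y\in K_v$.
\end{proof}

In particular, $n$ guards suffice for $P_x$ in model {\bf (a)}, as they do
in the other three.

We also use a standard fact about volume. If a map from a subset of $\R^d$
to $\R^d$ stretches distances, in some fixed norm, by a factor of at most
$\lambda$, then it stretches volume by a factor of at most $\lambda^d$.
Indeed, volume is a constant multiple of the $d$-dimensional Hausdorff
measure of the norm~\cite{BBI01}.

\section{Expected Number of Bits}\label{sec:bits}

Fix $0<\eta<1$, and set
\[ \eps=\frac{\eta^4\delta^3}{128L^2},\qquad
\Omega=\Omega_\delta,\qquad \Omega'=\Omega_{(1-\eta)\delta}. \]
Since $\Omega'=(1-\eta)\Omega$, we have
$\Pr(\Omega')=(1-\eta)^d\ge1-d\eta$. The word \emph{inflation} now means
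Minkowski-Inflation in {\bf (a)} and Edge-Inflation otherwise. We show
that inflation by $\eps$ hardly compresses the probability space.

\begin{lemma}[One Inflation Step]\label{lem:step}
There is a map $T\colon\Omega'\to\Omega$ such that the segment from $x$ to
$T(x)$ parametrizes the inflations of $P_x$ by $s\in[0,\eps]$, and
\[ \|T(x)-T(y)\|\ge(1-\eta)\|x-y\|\qquad\text{for all }x,y\in\Omega'. \]
\end{lemma}

\begin{proof}
Let $\rho=\eta\delta$. In {\bf (a)}--{\bf (c)}, take the translation
$T(x)=x+(\eps,\dots,\eps)$. It maps $\Omega'$ into $\Omega$ because
$\eps\le\rho$.

In {\bf (d)}, take $T(x)=x+\eps M(x)$, where $M(x)$ lists the vectors $m$
of~\eqref{eq:m} for the vertices of $P_x$. It suffices to show that, on
$\Omega'$,
\begin{equation}\label{eq:M}
\|M(x)\|\le\frac{8L}{\rho}
\qquad\text{and}\qquad
\|M(x)-M(y)\|\le\frac{128L^2}{\rho^3}\,\|x-y\|,
\end{equation}
since then $\eps M$ has norm at most $\rho$ and is $\eta$-Lipschitz.

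For $x\in\Omega'$, we can move any vertex of $P_x$ by up to $\rho$ and
still have a polygon. So each vertex is farther than $\rho$ from every
edge not incident to it. In particular, all edges are longer than $\rho$.
Let $vu$ and $vu'$ be the edges at a vertex $v$, with $|vu|\le|vu'|$. The
point of $vu'$ at distance $|vu|$ from $v$ has distance
$2|vu|\sin(\alpha/2)$ from $u$. As $|vu|\le\sqrt2L+2\le4L$, we obtain
$|w|=\sin(\alpha/2)\ge\rho/(8L)$. This is the first bound.

For the second bound we use that, for nonzero vectors $p$ and $q$,
\[
\left|\frac{p}{|p|}-\frac{q}{|q|}\right|\le\frac{|p-q|}{\sqrt{|p||q|}}
\qquad\text{and}\qquad
\left|\frac{p}{|p|^2}-\frac{q}{|q|^2}\right|=\frac{|p-q|}{|p||q|},
\]
as one sees by squaring. Let $\Delta=\|x-y\|$. From $P_x$ to $P_y$, each
edge vector changes by at most $2\Delta$. So each unit normal, and hence
each $w$, changes by at most $2\Delta/\rho$. Therefore each $m$ changes by
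at most $(2\Delta/\rho)(8L/\rho)^2$, which proves~\eqref{eq:M}.
\end{proof}

\begin{lemma}[Optimal Grid Guards]\label{lem:tail}
With probability at least $1-4n^2\eta$, the grid $\eps\Z^2$ contains an
optimal guard set of $P_x$.
\end{lemma}

\begin{proof}
Let $A_k\subseteq\Omega$ be the event that $P_x$ can be guarded by at most
$k$ points. Let $G_k\subseteq A_k$ be the event that it can be guarded by
at most $k$ points of $\eps\Z^2$. (Only finitely many grid points are
relevant, so both sets are semialgebraic, and thus measurable.)

Lemma~\ref{lem:round} gives $T(A_k\cap\Omega')\subseteq G_k$. By
Lemma~\ref{lem:step}, the inverse of $T$ stretches distances by a factor
of at most $1/(1-\eta)$. Hence
\[
\Pr(G_k)\ \ge\ (1-\eta)^d\,\Pr(A_k\cap\Omega')\ \ge\ \Pr(A_k)-2d\eta,
\]
and so $\Pr(A_k\setminus G_k)\le2d\eta\le4n\eta$. If the grid contains no
optimal guard set, then $x\in A_k\setminus G_k$, where
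$k\in\{1,\dots,n\}$ is the optimum. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j_0=\lceil\log(2^{15}n^8L^2/\delta^3)\rceil$. For an integer $i\ge0$,
choose $\eta$ so that $\eps=2^{-j_0-i}$. Then $4n^2\eta\le2^{-i/4}$, so
Lemma~\ref{lem:tail} gives $\Pr(B>j_0+i)\le2^{-i/4}$. Consequently
\[
\E(B)\ \le\ j_0+\sum_{i\ge0}2^{-i/4}\ \le\ j_0+7
\ =\ O\!\left(\log\frac{nL}{\delta}\right).
\]

If all coordinates of $P_x$ have absolute value at most $R$, where
$R\ge2$, then each guard takes $O(B(x)+\log R)$ bits. So we only need
$R=(nL/\delta)^{O(1)}$. In {\bf (a)} and {\bf (d)} we can take $R=L+1$.
In {\bf (c)}, shifting one edge slides each of its endpoints along a
neighboring edge. Neither this shift nor its opposite collapses that
neighbor, so the endpoint moves by less than $\sqrt2L$. The displacement
of a vertex is the sum of two such slides, and $R=4L$ suffices. In
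{\bf (b)} the bound on $R$ is the hypothesis. It holds for integer
vertices: either $\alpha=\pi$, or the two edge vectors have a nonzero
integer determinant and $2\sin(\alpha/2)\ge|\sin\alpha|\ge1/(2L^2)$.
By~\eqref{eq:m}, no vertex then moves by more than $4L^2$.
\end{proof}

\section{Discussion of Perturbation Models}\label{sec:discussion}

Edge-Inflation is the only model that can carry a vertex arbitrarily far
from $P$. We show that an optimal guard may have to follow it, which
explains the condition in Theorem~\ref{thm:main}.

Let $\gamma>0$ be small. Let $P$ be the polygon with $19$ vertices that is
symmetric in the horizontal axis and has the upper chain
\[
(-1,0),\ (0,\gamma^2),\ (0,7),\ (11,7),\ (11,8),\ (12,8),\ (12,6),\
(2,6),\ (2,5+\gamma),\ (1,5).
\]
Take $\delta=4$; a fixed translation and scaling restores our
normalization. Edge-Inflation by $t\in[0,4]$ moves the first vertex, the
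\emph{apex}, to the left by at least $t/\gamma^2$. Up to errors of order
$\gamma$, the other vertices of the chain become
\begin{gather*}
(-t,t),\ (-t,7+t),\ (11-t,7+t),\ (11-t,8+t),\ (12+t,8+t),\\
(12+t,6-t),\ (2+t,6-t),\ (2+t,5-t),\ (1+t,5-t),
\end{gather*}
and $P_t$ is a polygon. In coordinates $(X,Y)$, the last edge of the chain
and its mirror image lie on the lines $Y=\pm h(X)$, where
\[ h(X)=5-t\sqrt{1+\gamma^2}+\gamma(X-1). \]
Suppose that $t\in[3.5,4]$, which has probability $1/8$.

Three guards suffice. The points $(11,\pm7)$ see the part of $P_t$ with
$X\ge-t$ and $|Y|\ge6-t$. The rest lies in the triangle that the line
$X=2+t$ cuts from the angle at the apex. Within this triangle, $P_t$ is
the union of the half-planes $X\le1+t$, $Y\ge h(X)$ and $Y\le-h(X)$. For
small $\gamma$ all three contain the apex, so a guard there sees the rest.

Now consider any three guards. The vertices $(11-t,\pm(8+t))$ require one
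guard in each of the two components of $P_t\cap\{X\ge7\}$. The two
vertices near $(2+t,\pm(5-t))$ are visible only from points with $X\le6$,
so the third guard sees both. This forces $h(X)\le Y\le-h(X)$, and thus
$X\le-1/(2\gamma)$ for small $\gamma$. The expected number of bits per
guard is therefore $\Omega(\log(1/\gamma))$, while $n$, $L$ and $\delta$
are constants.

\section{Open Problems and Conclusion}

The logarithmic bound rests on three facts: the optimum takes at most $n$
values, inflation allows rounding, and a small inflation loses little
volume. The choice of perturbation model matters mainly for the third
fact, which is immediate unless the vertices move independently.

In that case we controlled edge lengths and angles by using that every
point of $\Omega_\delta$ describes a polygon. This fails for unbounded
noise, which our proof does not cover.

\begin{question}
Does the bound of Theorem~\ref{thm:main} hold if the vertices receive
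independent Gaussian noise of standard deviation $\delta$, conditioned on
the result being a polygon?
\end{question}

\end{document}
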